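\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\re}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{\bf Invariant measures for the Navier--Stokes equations with viscosity only at small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the randomly forced Navier--Stokes equations in a bounded domain of dimension two or three, with no-slip walls, when the viscosity is removed from the first $N$ Stokes modes. We prove that a stationary solution with Gaussian moments exists for every $N$, every viscosity and every additive forcing, provided the boundary contains a flat piece. The same holds in a generic smooth domain. The proof rests on a Lyapunov function, which we build from a Liouville-type theorem: in these domains, no nonzero solution of the Euler equations stays in the span of finitely many Stokes eigenfunctions. We give two applications. The first concerns the energy flux, including its inviscid limit for the usual Navier--Stokes equations. The second concerns the large time behavior and the ergodic problem in dimension two.
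\end{abstract}

\noindent{\bf Keywords}: Navier--Stokes equations, partial damping, invariant measure, Lyapunov function, Liouville theorem, energy flux, large time behavior.

\noindent{\bf 2020 AMS Subject classification:} 35Q30, 35Q31, 37L40, 60H15, 76F55.

\section{Introduction}

The subject of this paper is the existence of statistically steady states for a fluid which is stirred at large scales and loses energy only at small scales. Such a state can exist only if the nonlinearity carries all the injected energy across the undamped scales. The question is therefore a qualitative form of the energy cascade. It goes back to discussions by Majda \cite{Ma} and by Elgindi, Hu and \v Sver\'ak \cite{EHS}, and it is the subject of \cite{BL,BBCL,HM}.

Let $\Omega\subset\re^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain. Let $A$ be the Stokes operator with no-slip boundary condition, and let $(e_j)$ be an orthonormal basis of eigenfunctions, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. We write $E_N$ for the span of $e_1,\dots,e_N$, $P_N$ for the projection on $E_N$, and $Q_N=I-P_N$. We consider
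\begin{equation}\label{NS}
du+\big(\nu AQ_Nu+B(u,u)\big)\,dt=f\,dt+dG_t,\qquad G_t=\sum_i g_iW^i_t .
\end{equation}
Here $\nu>0$, $B(u,u)$ is the Leray projection of $u\cdot\nabla u$, and the $W^i$ are independent Brownian motions. The fields $f$ and $g_i$ belong to the usual space $H$ of solenoidal $L^2$ fields, and
\[
\eps:=\frac12\sum_i\|g_i\|_{L^2}^2<\infty .
\]
For $N=0$ these are the usual stochastic Navier--Stokes equations. For $N\geq1$ the energy inequality gives no control on $P_Nu$ which is uniform in time.

Our main result is that \eqref{NS} has a stationary solution, whose law $m$ satisfies
\begin{equation}\label{mom}
\int\big(1+\|\nabla u\|_{L^2}^2\big)\,e^{\alpha\|u\|_{L^2}^2}\,dm(u)<\infty\qquad\text{for some }\alpha>0,
\end{equation}
for \emph{all} $N$, $\nu$, $f$ and $(g_i)$. We prove it whenever $\partial\Omega$ contains a flat piece, hence in every polygon, polyhedron or closed cylindrical tank. We also prove it for a residual set of smooth domains.

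Let us recall what is known. Bedrossian and Liss \cite{BL} gave criteria for finite dimensional systems, both when the conservative flow leaves the undamped subspace and when this subspace contains unstable equilibria. They verified them for Lorenz~96, the Sabra model and Galerkin truncations of the periodic two dimensional Navier--Stokes equations, each time with a small number of undamped modes. Bedrossian, Blumenthal, Callis and Liss \cite{BBCL} allowed any fraction less than $2/3$ of undamped modes, but for a generic quadratic nonlinearity in place of the fluid one. Herzog and Mattingly \cite{HM} needed only a few damped modes, after replacing the Galerkin dynamics by a random splitting. As far as we know, existence was open for every Navier--Stokes system, truncated or not, with an arbitrarily long undamped range.

The obstacle is the set of Euler solutions which stay in $E_N$ forever, since the viscosity does not see them. On the torus this set is large: it contains shear flows and, for $d=3$, Beltrami flows. It was classified in \cite{EHS} for $d=2$ and by Kishimoto and Yoneda \cite{KY} for $d=3$. The new fact in this paper is that a single flat piece of wall reduces this set to $\{0\}$. We show that such a solution must be steady, that its skin friction lines are geodesics of the wall, and that the wall would have to continue indefinitely along one of them.

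The general scheme is taken from the work of Mannucci, Marchi and Tchou \cite{MMT} on subelliptic diffusions, who attribute it to P.-L.~Lions and M.~Musiela. One finds a single Lyapunov function for a whole family of approximating problems, and uses it to keep their invariant measures from escaping to infinity. A Liouville property and the limit measure then identify the large time behavior. In our case the approximations are the Galerkin ones, and a Liouville-type theorem is already needed to produce the Lyapunov function.

We give two applications. The first is an exact constant flux law across the undamped range. For the usual equations ($N=0$) we also obtain that the mean flux through each fixed level above the forcing stays bounded away from zero as $\nu\to0$. The second is uniqueness of $m$ and convergence to it, when $d=2$ and enough modes are forced.

Let us state the limits of these results. Our constants come from compactness and are not uniform in $N$, so we do not prove anomalous dissipation. We do not treat the three dimensional periodic box, nor domains with analytic boundary. Some assumption on the geometry is needed, as the examples in Section~\ref{gen} show.

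The plan is the following. In Section~\ref{IM} we construct the Lyapunov function and the invariant measure. Section~\ref{liou} proves the Liouville-type theorem on which they depend, and Section~\ref{appl} contains the applications. Section~\ref{gen} deals with generic smooth domains. A coupling estimate is proved in the Appendix.

\section{Existence of the invariant measure}\label{IM}

Let $H$ and $V$ be the closures in $L^2$ and in $H^1_0$ of the smooth, compactly supported, divergence free fields. We write $|u|$ and $(u,v)$ for the norm and the product of $H$, and $\|u\|=\|\nabla u\|_{L^2}$. The projections $P_n$ extend to contractions of $V'$ which converge strongly to the identity. For $u,v\in V$ we have (see \cite{Te})
\begin{equation}\label{B}
\langle B(u,v),v\rangle=0,\quad \|B(u,v)\|_{V'}\le\|u\|_{L^4}\|v\|_{L^4},\quad \|u\|_{L^4}^2\le C|u|^{1/2}\|u\|^{3/2}.
\end{equation}

A \emph{stationary solution} of \eqref{NS} is a process $u$, adapted to a filtration for which the $W^i$ are independent Brownian motions, with the following properties. Its paths lie in $L^\infty_{loc}(H)\cap L^2_{loc}(V)\cap C([0,\infty);V')$, it satisfies \eqref{NS} in $V'$, and its law is invariant under time shifts. We call the law $m$ of $u(0)$ an \emph{invariant measure}. For $d=2$, equation \eqref{NS} is a bounded linear perturbation of the usual one. It has a pathwise unique solution for each initial datum in $H$ \cite{CM}, and $m$ is then invariant for the associated Markov semigroup.

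In this section we use only the following property of the domain.
\begin{itemize}
\item[$(L)$] For every $N$, the only $u\in C^1([0,\infty);E_N)$ such that $\partial_tu+B(u,u)=0$ in $V'$ is $u=0$.
\end{itemize}
We first turn $(L)$ into a pointwise inequality. Integrating the dissipation along the flow is a classical way to make a Lyapunov function strict (see \cite{MM}). The finite dimensional analogue of $(L)$ is one of the conditions used in \cite{BL}.

\begin{lemma}\label{corr}
Assume $(L)$ and let $N\ge1$. There exist $M\ge N$, $C_N>0$ and a nonnegative $\Phi\in C^\infty(E_M)$ with bounded first and second derivatives, all independent of $\nu$ and of the forcing, such that
\begin{equation}\label{key}
-\langle B(u,u),D\Phi(P_Mu)\rangle\ \ge\ \|P_Nu\|^2-C_N\big(1+\|Q_Nu\|^2\big)\qquad\forall u\in V.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $Q_NB(e_i,e_j)$, $i,j\le N$, span a finite dimensional subspace of $V'$. We fix $M\ge N$ such that $P_M$ is injective on it. Let $\varphi_t$ be the flow of $X(\xi)=-P_MB(\xi,\xi)$ on $E_M$. By \eqref{B} it preserves $|\xi|$.

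We claim that there are $T,\kappa>0$ such that
\[
\int_0^T|Q_N\varphi_t\xi|^2dt\ge\kappa\qquad\text{whenever }|\xi|=1.
\]
Otherwise, by compactness, there is a unit vector $\xi$ such that $u(t)=\varphi_t\xi\in E_N$ for all $t\ge0$. Then $P_MQ_NB(u,u)=0$, and so $Q_NB(u,u)=0$ by the choice of $M$. Thus $\partial_tu+B(u,u)=0$, which contradicts $(L)$.

For $|\xi|=1$ we set $\psi(\xi)=\int_0^T(T-t)|Q_N\varphi_t\xi|^2dt$, and we extend $\psi$ to be positively homogeneous of degree one. On the unit sphere, an integration by parts gives
\[
(D\psi,X)=\int_0^T|Q_N\varphi_t\xi|^2dt-T|Q_N\xi|^2.
\]
By homogeneity, $(D\psi,X)\ge\kappa|\xi|^2-T|Q_N\xi|^2$ for all $\xi\neq0$.

Let $\Phi_0(\xi)=\chi(|\xi|)\psi(\xi)$, where $0\le\chi\le1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The first and second derivatives of $\Phi_0$ are bounded. Since $X$ is tangent to spheres,
\[
(D\Phi_0,X)\ge\kappa|\xi|^2-\kappa-T|Q_N\xi|^2\qquad\text{on }E_M.
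\]

Now take $u\in V$ and $\xi=P_Mu$. We have $\|u-\xi\|\le\|Q_Nu\|$, so \eqref{B} gives
\[
|P_MB(u,u)-P_MB(\xi,\xi)|\le C\big(|\xi|\,\|Q_Nu\|+\|Q_Nu\|^2\big).
\]
By Young's inequality,
\[
-\langle B(u,u),D\Phi_0(\xi)\rangle\ge\frac\kappa2|\xi|^2-C\big(1+\|Q_Nu\|^2\big).
\]
Since $\|P_Nu\|^2\le\lambda_N|\xi|^2$, we can take $\Phi=2\lambda_N\Phi_0/\kappa$.
\end{proof}

For $n\ge M$, the approximating process is the Galerkin system
\begin{equation}\label{Gal}
du+\big(\nu AQ_Nu+P_nB(u,u)\big)dt=P_nf\,dt+P_n\,dG_t,\qquad u\in E_n.
\end{equation}
Its generator is
\[
-\cL_nF=\big(DF,\,P_nf-\nu AQ_Nu-P_nB(u,u)\big)+\frac12\sum_iD^2F[P_ng_i,P_ng_i].
\]
In the rest of this section, constants may depend on $\Omega$, $N$, $\nu$, $f$ and an upper bound for $\eps$, but never on $n$.

\begin{lemma}\label{Lya}
Assume $(L)$. For a suitable constant $K$, the function
\[
w(u)=|u|^2-\frac{\nu}{C_N}\Phi(P_Mu)+K
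\]
satisfies $\frac12|u|^2\le w\le|u|^2+K$. Moreover, there are $c,C,\alpha>0$ such that, for every $n\ge M$,
\begin{equation}\label{lyap}
\cL_nw\ge c\|u\|^2-C,\qquad \cL_ne^{2\alpha w}\ge c\,(1+\|u\|^2)e^{2\alpha w}-C\qquad\text{on }E_n.
\end{equation}
For $N=0$ the same holds with $\Phi=0$.
\end{lemma}

\begin{proof}
The bounds on $w$ follow from $0\le\Phi(\xi)\le C|\xi|$. By \eqref{B} and \eqref{key},
\begin{align*}
\cL_n|u|^2&\ge2\nu\|Q_Nu\|^2-2|f||u|-2\eps,\\
-\cL_n(\Phi\circ P_M)&\ge\|P_Nu\|^2-C_N\|Q_Nu\|^2-C(1+|u|).
\end{align*}
Hence
\[
\cL_nw\ge\nu\|Q_Nu\|^2+\frac\nu{C_N}\|P_Nu\|^2-C(1+|u|),
\]
and the first inequality in \eqref{lyap} follows.

Next, $\sum_i(Dw,P_ng_i)^2\le C(1+\|u\|^2)$. So, for $\alpha$ small,
\[
\cL_ne^{2\alpha w}=2\alpha e^{2\alpha w}\Big(\cL_nw-\alpha\sum_i(Dw,P_ng_i)^2\Big)\ge\alpha e^{2\alpha w}\big(c\|u\|^2-C\big).
\]
Since $w$ is bounded where $\|u\|$ is bounded, this gives the second inequality after changing $c$ and $C$.
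\end{proof}

\begin{proposition}\label{galm}
Assume $(L)$. For every $n\ge M$, the process \eqref{Gal} has an invariant probability measure $m_n$ such that
\begin{equation}\label{unif}
\int(1+\|u\|^2)e^{\alpha|u|^2}dm_n\le C.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lyap} the process does not explode. As its coefficients are locally Lipschitz, it is Feller. Let it start from $0$. It\^o's formula up to exit times from balls, Fatou's lemma and \eqref{lyap} give
\[
\frac1t\int_0^t\EE\big[(1+\|u_s\|^2)e^{2\alpha w(u_s)}\big]ds\le C\qquad\text{for }t\ge1.
\]
The time averages of the laws of $u_s$ are therefore tight. By the Krylov--Bogolyubov theorem every limit point is invariant, and it satisfies \eqref{unif} by lower semicontinuity.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ satisfy $(L)$. By Theorems \ref{Liouville} and \ref{generic}, this is the case if $\partial\Omega$ contains a flat piece, and for a generic smooth $\Omega$. Then, for every $N\ge0$, $\nu>0$, $f\in H$ and $(g_i)$ with $\eps<\infty$, equation \eqref{NS} has a stationary solution whose invariant measure satisfies \eqref{mom}.
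\end{theorem}

\begin{proof}
Given \eqref{unif}, we can pass to the limit as in Flandoli and G\c atarek \cite{FG}. Let $u^n$ be the stationary solution of \eqref{Gal} with law $m_n$, and fix $T>0$.

By \eqref{unif}, It\^o's formula for $|u^n|^2$ and Doob's inequality, $u^n$ is bounded in probability in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By \eqref{B}, the drift in \eqref{Gal} is then bounded in probability in $L^{4/3}(0,T;V')$. Since $G$ is $\frac14$-H\"older in $H$, the sequence $u^n$ is bounded in probability in
\[
L^\infty(0,T;H)\cap L^2(0,T;V)\cap C^{1/4}([0,T];V').
\]
This space embeds compactly in $C([0,T];V')$ by the Ascoli--Arzel\`a theorem. It also embeds compactly in $L^2(0,T;L^4)$, by $|u|^2\le\|u\|\,\|u\|_{V'}$ and \eqref{B}.

By the theorems of Prokhorov and Skorokhod, we may assume that $u^n$ converges almost surely to some $u$ in these two spaces, for all $T$, together with the driving noise. Then $B(u^n,u^n)\to B(u,u)$ in $L^1_{loc}(V')$. Testing against each $e_j$, we find that $u$ solves \eqref{NS}. Stationarity passes to the limit, and so does the independence of the future increments of the noise from the past. Finally, the integrand in \eqref{unif}, extended by $+\infty$ outside $V$, is lower semicontinuous on $V'$. This gives \eqref{mom}.
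\end{proof}

\begin{remark}
No nondegeneracy of the noise has been used. Also, $\nu AQ_N$ can be replaced by any operator $e_j\mapsto\gamma_je_j$ with $\gamma_j\ge0$ and $c\lambda_j\le\gamma_j\le C\lambda_j$ for $j>N$, with the same proofs. In particular the viscosity may be removed from any finite set of modes.
\end{remark}

\section{A Liouville type result}\label{liou}

We now prove $(L)$. The argument applies to certain curved walls as well as to flat ones, and we shall need this in Section~\ref{gen}.

\begin{definition}\label{adm}
An embedded real analytic hypersurface $S\subset\re^d$ is \emph{simple} if none of its geodesics contains two conjugate points, and every maximal half-geodesic leaves each compact subset of $S$. The domain $\Omega$ is \emph{admissible} if there is a simple $S$ such that $S\cap\partial\Omega$ is compact and the set
\[
\Sigma=\{x\in S\cap\partial\Omega:\ S\text{ and }\partial\Omega\text{ coincide near }x\}
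\]
is not empty.
\end{definition}

A hyperplane is simple. Hence $\Omega$ is admissible as soon as $\partial\Omega$ contains a flat piece.

\begin{theorem}\label{Liouville}
Every admissible bounded Lipschitz domain of $\re^2$ or $\re^3$ satisfies $(L)$.
\end{theorem}

We shall use two facts about the eigenfunctions.

(a) We have $-\Delta e_j+\nabla q_j=\lambda_je_j$ with $q_j$ harmonic. Thus the Cartesian components of every $u\in E_N$ solve
\[
\mathcal Pu=0\ \text{ in }\Omega,\qquad \mathcal P:=\Delta\prod_{j\le N}(\Delta+\lambda_j).
\]
In particular $u$ is real analytic in $\Omega$.

(b) Let a weak solution of $-\Delta e+\nabla q=\lambda e$, $\dive e=0$ be defined on one side of an analytic hypersurface, and let $e$ vanish on it. Then $e$ extends analytically across the hypersurface. This is the boundary regularity theorem for Agmon--Douglis--Nirenberg systems with analytic data \cite[Ch.~6]{Mo}; the Dirichlet problem for the Stokes system is of this type \cite[Ch.~I]{Te}. Thus every $u\in E_N$ extends analytically across $\Sigma$.

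\begin{proof}[Proof of Theorem \ref{Liouville}]
Let $u\in C^1([0,\infty);E_N)$ solve the Euler equations. Its energy is conserved, so $u(t)$ is bounded in $E_N$. We write the proof for $d=3$. For $d=2$ one omits the second tangential variable and the second tangential component.

\medskip\noindent{\it Step 1: the equations at the wall.}
Fix $x_0\in\Sigma$. Near $x_0$ we use analytic coordinates $y=(y^1,y^2)$ on $S$, together with the signed distance $z$ to $S$. The Euclidean metric becomes $dz^2+g_{\alpha\beta}(y,z)dy^\alpha dy^\beta$. We set $\rho=\sqrt{\det g}$ and write $u=v^\alpha\partial_\alpha+\zeta\partial_z$.

The field $\partial_tu+u\cdot\nabla u$ is curl free in $\Omega$, hence in a full neighborhood of $x_0$ by (b). It vanishes on $S$. It therefore equals $-\nabla p$ near $x_0$, with $p$ analytic in space and $p=0$ on $S$. With $\Gamma$ denoting the Christoffel symbols, the equations read
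\begin{align}
&\partial_tv^\alpha+v^\beta\partial_\beta v^\alpha+\Gamma^\alpha_{\beta\gamma}v^\beta v^\gamma+\zeta\partial_zv^\alpha+2\Gamma^\alpha_{\beta z}v^\beta\zeta+g^{\alpha\beta}\partial_\beta p=0,\label{tan}\\
&\partial_t\zeta+v^\beta\partial_\beta\zeta+\zeta\partial_z\zeta+\Gamma^z_{\beta\gamma}v^\beta v^\gamma+\partial_zp=0,\label{nor}\\
&\partial_z(\rho\zeta)+\partial_\alpha(\rho v^\alpha)=0.\label{inc}
\end{align}
We expand
\[
v=\sum_{j\ge1}v_jz^j,\qquad\zeta=\sum_{j\ge1}\zeta_jz^j,\qquad p=\sum_{j\ge1}p_jz^j .
\]
From now on $\nabla$ and $\dive$ refer to the surface $S$. The symbol $[j]$ stands for any polynomial in the components of $v_1,\dots,v_j$ and their $y$-derivatives, with coefficients which are analytic in $y$ and determined by the metric. By \eqref{inc},
\begin{equation}\label{zeta}
\zeta_1=0,\qquad \zeta_{j+1}=-\frac{\dive v_j}{j+1}+[j-1],
\end{equation}
where the last term is linear in $v_1,\dots,v_{j-1}$.

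\medskip\noindent{\it Step 2: $u$ is steady.}
Let $j\ge1$, and assume that $v_i$ does not depend on $t$ for $i<j$. By \eqref{zeta} the same is true of $\zeta_i$ for $i\le j$. By \eqref{nor} it is then true of $p_i$ for $i\le j$.

Since $v=O(z)$ and $\zeta=O(z^2)$, the coefficient of $z^j$ in \eqref{tan} expresses $\partial_tv_j$ through these quantities only. So $v_j$ is affine in $t$. At each point, $v_j$ is a linear function of $u(t)\in E_N$, hence bounded in $t$. Therefore $v_j$ does not depend on $t$.

By induction, $\partial_tu$ vanishes to infinite order on $S$ near $x_0$. By (a) and (b), $\partial_tu=0$ in $\Omega$.

\medskip\noindent{\it Step 3: the skin friction lines are geodesics.}
Assume by contradiction that $u\neq0$. By \eqref{zeta} and analyticity, there is a least $k\ge1$ such that $\tau:=v_k$ does not vanish identically near $x_0$. Moving $x_0$, we may assume $\tau(x_0)\ne0$.

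We have $\zeta=O(z^{k+1})$ by \eqref{zeta}, and $p=O(z^{2k+1})$ by \eqref{nor}. The coefficient of $z^{2k}$ in \eqref{tan} thus gives
\[
\nabla_\tau\tau=\frac k{k+1}(\dive\tau)\,\tau .
\]
Write $\tau=\sigma\mathbf t$ with $\sigma>0$ and $\mathbf t$ a unit field. Since $\nabla_{\mathbf t}\mathbf t\perp\mathbf t$, the last equation splits into
\begin{equation}\label{geo}
\nabla_{\mathbf t}\mathbf t=0,\qquad \mathbf t\cdot\nabla\sigma=k\,\sigma\dive\mathbf t .
\end{equation}

Let $c(a)$ be an analytic curve in $S$, transversal to $\mathbf t$, with $c(0)=x_0$. We set
\[
\Psi(s,a)=\exp_{c(a)}\big(s\,\mathbf t(c(a))\big),\qquad\gamma(s)=\Psi(s,0).
\]
The component $J(s)$ of $\partial_a\Psi(s,0)$ orthogonal to $\gamma$ solves the scalar Jacobi equation, and $J(0)\ne0$. Since $\gamma$ has no conjugate points, $J$ has at most one zero. The field $-u$ is also a steady solution. Replacing $u$ by $-u$ if necessary, we may therefore assume that $J$ does not vanish for $s\ge0$. (For $d=2$ there is nothing to check.)

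The half-geodesic $\gamma$ leaves the compact set $S\cap\partial\Omega$, and $\Sigma$ is open in $S$. So there is a first $s_*>0$ such that
\begin{equation}\label{star}
x_*:=\gamma(s_*)\in(S\cap\partial\Omega)\setminus\Sigma .
\end{equation}
For $\delta$ small, $\Psi$ is an analytic local diffeomorphism from the rectangle
\[
R=(-\delta,s_*+\delta)\times(-\delta,\delta)
\]
into $S$. We pull everything back to $R$ and use $(y^1,y^2)=(s,a)$ as coordinates. We take $\delta$ so small that the preceding equations, and $\sigma>0$, hold on $R_1=(-\delta,\delta)^2$.

By \eqref{geo}, on $R_1$ we have $\mathbf t=\partial_s$ and $\dive\mathbf t=\partial_s\log\rho(s,a,0)$. Hence
\begin{equation}\label{sig}
\sigma(s,a)=\sigma(0,a)\left(\frac{\rho(s,a,0)}{\rho(0,a,0)}\right)^k .
\end{equation}
This formula extends $\sigma$ to a \emph{positive} analytic function on all of $R$.

\medskip\noindent{\it Step 4: all the Taylor coefficients extend analytically from $R_1$ to $R$.}
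For $v_j$ with $j\le k$ this is now known. Let $j>k$, and assume it for $v_1,\dots,v_{j-1}$.

By \eqref{nor} and \eqref{zeta}, $p_i=[j-1]$ for $i\le k+j$. In the coefficient of $z^{k+j}$ in \eqref{tan}, the term $\zeta\partial_zv$ contributes $j\zeta_{k+1}v_j+k\zeta_{j+1}\tau+[j-1]$, and the term containing $\Gamma^\alpha_{\beta z}$ contributes $[j-1]$. Therefore
\[
\nabla_\tau v_j+\nabla_{v_j}\tau+j\,\zeta_{k+1}v_j-\frac k{j+1}(\dive v_j)\,\tau=[j-1]\qquad\text{on }R_1.
\]
Here $\tau=\sigma\partial_s$. Moreover $\Gamma^2_{11}=0$ on $S$, because the $s$-lines are geodesics. The second and the first component of this equation thus have the form
\begin{align*}
\sigma\,\partial_sv_j^2+b_0v_j^2&=[j-1],\\
\Big(1-\frac k{j+1}\Big)\sigma\,\partial_sv_j^1+b_1v_j^1&=b_2v_j^2+\frac{k\sigma}{j+1}\partial_av_j^2+[j-1],
\end{align*}
with $b_0,b_1,b_2$ analytic on $R$. These are linear ordinary differential equations in $s$ whose leading coefficients do not vanish on $R$. We solve them one after the other, starting from $s=0$, and obtain an analytic extension of $v_j$ to $R$. By induction this holds for all $j$, and by \eqref{zeta} every $\zeta_j$ extends too.

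Let $R_0$ be the connected component of $\Psi^{-1}(\Sigma)$ in $R$ which contains $[0,s_*)\times\{0\}$. By (b), the actual Taylor coefficients of $u$ are defined and analytic on $R_0$. Hence they agree on $R_0$ with the extensions just constructed.

\medskip\noindent{\it Step 5: conclusion.}
By Step 4, the normal derivatives $\partial_z^ju|_{z=0}$ of the Cartesian components of $u$ extend analytically to a neighborhood of $x_*$ in $S$. Take those with $j<2N+2$ as Cauchy data for the elliptic operator $\mathcal P$. The Cauchy--Kovalevskaya theorem gives an analytic solution $\tilde u$ of $\mathcal P\tilde u=0$ in a ball centered at $x_*$.

For $s<s_*$ close to $s_*$, the analytic solutions $u$ and $\tilde u$ have the same Cauchy data near $\gamma(s)$. So they coincide near $\gamma(s)$. This has two consequences.

First, since $\Omega$ is Lipschitz, $x_*$ has a neighborhood $O$ inside the ball such that $O\cap\Omega$ is connected. By (a), $\tilde u=u$ on $O\cap\Omega$. As $u$ has zero trace and $\tilde u$ is continuous, $\tilde u=0$ on $O\cap\partial\Omega$.

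Second, by analytic continuation along $S$,
\[
\tilde u=z^k\big(\sigma\,\partial_s\Psi+O(z)\big)\qquad\text{near }x_* .
\]
By \eqref{sig}, $\sigma(s_*,0)>0$. Thus near $x_*$ the field $\tilde u$ vanishes only on $S$.

It follows that $\partial\Omega\subset S$ near $x_*$. Both sets are topological manifolds of dimension $d-1$, so they coincide near $x_*$ by invariance of domain. This means $x_*\in\Sigma$, which contradicts \eqref{star}.
\end{proof}

\begin{remark}
For $d=2$, a solution of the overdetermined problem $\Delta\psi+\lambda\psi=1$ in $\Omega$, $\psi=|\nabla\psi|=0$ on $\partial\Omega$, gives a Stokes eigenfunction $\nabla^\perp\psi$ which is a steady Euler flow. Thus $(L)$ is a nonlinear strengthening of the Pompeiu property. In that context it is classical that an overdetermined solution forces the boundary to be analytic \cite{Wi}.
\end{remark}

\section{Applications}\label{appl}

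Throughout this section $\Omega$ satisfies $(L)$.

\subsection{The energy flux}

The rate at which the nonlinearity removes energy from the first $\ell$ modes is
\[
\Pi_\ell(u)=\langle B(u,u),P_\ell u\rangle .
\]
We assume that $f=0$ and that the noise acts at large scales, namely $g_i\in E_{\ell_0}$ for all $i$.

\begin{theorem}\label{flux}
\begin{itemize}
\item[(i)] The invariant measure of Theorem \ref{main} satisfies
\[
\int\Pi_\ell\,dm=\eps\qquad\text{for all }\ell_0\le\ell\le N.
\]
\item[(ii)] Let $m^\nu$, $\nu>0$, be invariant measures of the usual Navier--Stokes equations $(N=0)$ such that $\nu\int\|u\|^2dm^\nu\le\eps$ and $\int|u|^6dm^\nu<\infty$. Then, for every $\ell\ge\ell_0$,
\[
\liminf_{\nu\to0}\int\Pi_\ell\,dm^\nu\ \ge\ \frac{\eps}{1+C_\ell},
\]
where $C_\ell$ is the constant of Lemma \ref{corr}, which does not depend on the noise.
\end{itemize}
\end{theorem}

\begin{proof}
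By \eqref{B}, $|\Pi_\ell(u)|\le C(|u|^6+\|u\|^2)$, so $\Pi_\ell$ is integrable in both cases. It\^o's formula for $\frac12|P_\ell u|^2$ and stationarity give, for either measure,
\begin{equation}\label{bal}
\int\Pi_\ell\,dm=\eps-\nu\int\|P_\ell Q_Nu\|^2dm .
\end{equation}
This proves (i).

For (ii), let $\Phi$ be given by Lemma \ref{corr} with $\ell$ in place of $N$. We apply It\^o's formula to $\Phi(P_Mu)$. By stationarity and \eqref{key},
\[
\int\|P_\ell u\|^2dm^\nu\le C_\ell\int\|Q_\ell u\|^2dm^\nu+C\Big(1+\eps+\nu\int\|u\|\,dm^\nu\Big),
\]
with $C$ independent of $\nu$. Set $D_\nu=\nu\int\|P_\ell u\|^2dm^\nu$. By assumption, $\nu\int\|Q_\ell u\|^2dm^\nu\le\eps-D_\nu$ and $\nu\int\|u\|\,dm^\nu\le\sqrt{\nu\eps}$. Multiplying by $\nu$, we get
\[
D_\nu\le C_\ell(\eps-D_\nu)+O(\nu).
\]
By \eqref{bal} the mean flux equals $\eps-D_\nu$, and (ii) follows.
\end{proof}

\begin{remark}
The measures given by Theorem \ref{main} for $N=0$ satisfy the hypotheses of (ii), by the energy identity for $m_n$ and lower semicontinuity. The limit in (ii) would equal $\eps$ under the hypothesis $\nu\int|u|^2dm^\nu\to0$, used in \cite{BCPW} to derive the Kolmogorov $4/5$ law on the torus. We neither assume nor prove that hypothesis.
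\end{remark}

\subsection{Large time behavior and the ergodic problem}

Let $d=2$, and let $u^a_t$ be the solution of \eqref{NS} starting from $a\in H$. It\^o's formula now applies to $|u^a_t|^2$, so the computation of Lemma \ref{Lya} gives
\begin{equation}\label{ito}
dw(u^a_t)\le\big(C-c\|u^a_t\|^2\big)dt+d\mathcal M_t,\qquad d\langle\mathcal M\rangle_t\le C\big(1+\|u^a_t\|^2\big)dt,
\end{equation}
where $\mathcal M$ is a continuous martingale. In particular, for some $c'>0$,
\begin{equation}\label{ret}
\EE\,w(u^a_t)\le e^{-c't}w(a)+C.
\end{equation}

\begin{theorem}\label{long}
Let $d=2$. There is $n_*$, depending only on $\Omega$, $N$, $\nu$, $f$ and an upper bound for $\eps$, with the following property. If the linear span of the $g_i$ contains $E_{n_*}$, then the invariant measure $m$ is unique. Moreover, for every bounded Lipschitz $F:H\to\re$,
\[
\lim_{t\to\infty}\EE F(u^a_t)=\lim_{\delta\to0^+}\delta\int_0^\infty e^{-\delta t}\,\EE F(u^a_t)\,dt=\int F\,dm,
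\]
uniformly for $a$ in compact subsets of $H$.
\end{theorem}

\begin{proof}
As in \cite{MMT}, we combine equicontinuity with a Liouville property. Let $n_*$ be given by Lemma \ref{coup}, and set $U(t,a)=\EE F(u^a_t)$. By that lemma, on each ball of $H$ the functions $U(t,\cdot)$, $t\ge0$, have a common modulus of continuity.

Let $t_i\to\infty$. Since $H$ is separable, along a subsequence $U(t_i+k,\cdot)$ converges uniformly on compact sets to some $h(k,\cdot)$, for every $k\in\mathbb Z$. The function $h$ is bounded and has the same moduli of continuity. By the Markov property,
\begin{equation}\label{harm}
h(k,a)=\EE\,h(k-t,u^a_t)\qquad\forall t\in\mathbb N.
\end{equation}
We show that $\theta:=\sup h-\inf h$ vanishes.

By \eqref{ret}, there is $R$ such that, for every $a$, $\PP(|u_t^a|\le R)\ge\frac12$ for all large $t$. Let $|a|,|b|\le R$, and let $v$ be the process of Lemma \ref{coup}. Then
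\[
h(k,a)-h(k,b)\le\EE\big|h(k-t,u^a_t)-h(k-t,v_t)\big|+(1-\delta_R)\theta .
\]
The expectation tends to $0$ as $t\to\infty$, by \eqref{ret}, Lemma \ref{coup}(i) and the equicontinuity of $h$. Hence the oscillation of $h(k,\cdot)$ on the ball of radius $R$ is at most $(1-\delta_R)\theta$, for every $k$.

Given $\eta>0$, take $(k_0,a_0)$ with $h(k_0,a_0)\ge\sup h-\eta$. By \eqref{harm} and the choice of $R$, for every sufficiently negative $k$ that ball contains a point where $h(k,\cdot)\ge\sup h-3\eta$. The same argument applies to the infimum. Thus $\theta-6\eta\le(1-\delta_R)\theta$ for all $\eta>0$, and $\theta=0$.

So $h$ is constant. For any invariant probability measure $m$ we have $\int U(t_i,\cdot)\,dm=\int F\,dm$, so the constant is $\int F\,dm$. Such an $m$ exists by Theorem \ref{main}. This proves both the uniqueness of $m$ and the first limit. The second limit is an Abel mean of the first.
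\end{proof}

\section{The general case}\label{gen}

Fix a smooth bounded connected domain $\Omega_0\subset\re^d$. Let $\mathcal D$ be the set of smooth embeddings $\Theta:\overline{\Omega}_0\to\re^d$, with the $C^\infty$ topology. It is an open subset of a Fr\'echet space, hence a Baire space.

\begin{theorem}\label{generic}
The set of $\Theta\in\mathcal D$ such that $\Theta(\Omega_0)$ satisfies $(L)$ is a countable intersection of dense open sets.
\end{theorem}

\begin{proof}
For $\Lambda\in\mathbb N$, let $\mathcal F_\Lambda$ be the set of $\Theta$ such that $\Theta(\Omega_0)$ carries a nonzero Euler solution, defined for $t\ge0$, in the span of the eigenfunctions with eigenvalue at most $\Lambda$. It suffices to show that $\mathcal F_\Lambda$ is closed and has empty interior.

\medskip\noindent{\it $\mathcal F_\Lambda$ is closed.}
Let $\Theta_i\in\mathcal F_\Lambda$ converge to $\Theta$, and set $\Omega_i=\Theta_i(\Omega_0)$ and $\Omega=\Theta(\Omega_0)$. Let $u_i$ be the corresponding solutions. Rescaling amplitude and time, we may assume $|u_i|=1$.

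We extend all fields by zero to a fixed ball. By the min-max principle, the number of eigenvalues of $\Omega_i$ not exceeding $\Lambda$ is bounded. Along a subsequence this number is constant, these eigenvalues converge, and the eigenfunctions converge weakly in $H^1$ and strongly in $L^4$.

The limits are orthonormal, are divergence free, and vanish outside $\overline\Omega$. So they belong to $V(\Omega)$. Each compact subset of $\Omega$ lies in $\Omega_i$ for large $i$. Hence the limits are Stokes eigenfunctions of $\Omega$, with eigenvalues at most $\Lambda$.

By \eqref{B}, the coordinates of $u_i(t)$ are uniformly Lipschitz in $t$. So a subsequence of $u_i$ converges, locally uniformly in $t$, to some $u$ with $|u|=1$. Testing against compactly supported divergence free fields, we see that $u$ solves the Euler equations in $\Omega$. Thus $\Theta\in\mathcal F_\Lambda$.

\medskip\noindent{\it $\mathcal F_\Lambda$ has empty interior.}
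By Theorem \ref{Liouville}, it is enough to show that admissible domains are dense. Approximating a defining function by a polynomial, we may assume that $\partial\Omega$ is analytic.

Let $S\subset\partial\Omega$ be an open geodesic ball of small radius $r$. The squared distance to its center is uniformly convex on $S$, so the geodesics of $S$ have length $O(r)$. Therefore $S$ is simple when $r$ is small.

Let $S'\subset S$ be a smaller closed ball, and let $\chi\ge0$ be a smooth function on $\partial\Omega$ which vanishes exactly on $S'$. We move $\partial\Omega$ along its normal by the distance $\delta\chi$. For small $\delta>0$ the new boundary meets $S$ exactly in $S'$, and coincides with $S$ near the interior points of $S'$. The new domain is thus admissible, and it tends to $\Omega$ in $\mathcal D$ as $\delta\to0$.
\end{proof}

Theorems \ref{main}, \ref{flux} and \ref{long} therefore hold in a generic smooth domain. We end with two examples which show the role of the geometry.

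\begin{example}[The disc]
An eigenfunction $e$ with radial stream function satisfies $B(e,e)=0$, so $(L)$ fails. If $e\in E_N$, $f=e$ and $G=0$, then $u=te$ is an unbounded solution of \eqref{NS}. No function as in Lemma \ref{Lya} can exist.
\end{example}

\begin{example}[The periodic square]
Consider \eqref{NS} for mean zero fields on $\mathbb T^2$, with $f=0$, $g_i\in E_N$, $\eps>0$ and $\lambda_N<\lambda_{N+1}$. For a stationary solution satisfying \eqref{mom}, the classical balances of energy and enstrophy would give
\[
\nu\int\|Q_Nu\|^2dm=\eps,\qquad\nu\int|AQ_Nu|^2dm\le\lambda_N\eps .
\]
This contradicts $|AQ_Nu|^2\ge\lambda_{N+1}\|Q_Nu\|^2$. So the conclusion of Theorem \ref{main} is false in the periodic square, although it holds in the square with no-slip walls.
\end{example}

\appendix
\section{Appendix}

The following lemma is the standard asymptotic coupling argument (see \cite{GMR} and the references there), with \eqref{ito} in place of the energy inequality. We write $d_{TV}$ for the supremum over Borel sets of the difference of two laws.

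\begin{lemma}\label{coup}
Let $d=2$ and assume $(L)$. There is $n_*$, depending only on $\Omega$, $N$, $\nu$, $f$ and an upper bound for $\eps$, such that the following holds when the span of the $g_i$ contains $E_{n_*}$. For every $R$ there are $C_R,\delta_R>0$ and a modulus of continuity $\omega_R$ such that, for $|a|,|b|\le R$, there is a process $v$ with:
\begin{itemize}
\item[(i)] $|v_t-u^a_t|^2\le C_R|a-b|^2e^{CY-t}$ for all $t$, where $\PP(Y>y)\le e^{-\beta y}$ for $y\geq0$, and $C,\beta>0$ do not depend on $a$ and $b$;
\item[(ii)] $d_{TV}(v_t,u^b_t)\le\min\{1-\delta_R,\ \omega_R(|a-b|)\}$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=u^a$, and set $Y=\sup_t(\mathcal M_t-\frac\beta2\langle\mathcal M\rangle_t)$. The exponential martingale inequality gives $\PP(Y>y)\le e^{-\beta y}$. For $\beta$ small, \eqref{ito} yields
\[
\int_0^t\|u_s\|^2ds\le C_1\big(w(a)+t+Y\big).
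\]
Let $n\ge N$. Let $v$ solve \eqref{NS} with initial datum $b$ and with the additional force $-\nu\lambda_nP_nr$, where $r=v-u$. By Ladyzhenskaya's inequality,
\[
\frac12\frac d{dt}|r|^2+\nu\|Q_Nr\|^2+\nu\lambda_n|P_nr|^2=-\langle B(r,u),r\rangle\le\frac\nu2\|r\|^2+C_2\|u\|^2|r|^2 .
\]
Mode by mode, $\|Q_Nr\|^2+\lambda_n|P_nr|^2-\frac12\|r\|^2\ge\frac12\lambda_n|r|^2$. We choose $n=n_*$ such that $\nu\lambda_n\ge1+2C_1C_2$. Gronwall's lemma then gives (i).

By the assumption on the noise, the additional force can be written as $\sum_ig_i\xi^i_t$ with $\sum_i(\xi^i_t)^2\le C|r_t|^2$. We may assume $a\ne b$. Fix $y>0$. By (i), on $\{Y\le y\}$ we have
\[
\int_0^\infty\sum_i(\xi_t^i)^2dt<L:=C_R'|a-b|^2e^{Cy}.
\]
Let $v^L$ be the process obtained by switching the additional force off when its accumulated cost reaches $L$. Then $v^L=v$ on $\{Y\le y\}$. By Girsanov's theorem, $v^L$ has the law of $u^b$ under a probability $Z\,d\PP$ with $\EE Z^2\le e^L$ and $\EE Z^{-1}\le e^L$. Hence
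\[
d_{TV}(v_t,u^b_t)\le e^{-\beta y}+(e^L-1)^{1/2}.
\]
Minimizing over $y$ gives the modulus $\omega_R$.

Finally, take $y$ with $e^{-\beta y}=\frac14$, so that $L$ is at most some constant $L_R$. If a Borel set $\mathcal A$ satisfies $\PP(v_t\in\mathcal A)\ge\frac12$, then by the Cauchy--Schwarz inequality
\[
\frac1{16}\le\PP(v^L_t\in\mathcal A)^2\le\EE[Z^{-1}]\;\EE\big[Z\mathbf 1_{\mathcal A}(v^L_t)\big]\le e^{L_R}\,\PP(u^b_t\in\mathcal A).
\]
This gives (ii) with $\delta_R=e^{-L_R}/16$.
\end{proof}

\end{document}
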